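\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vev}[1]{\left\langle #1\right\rangle}
\newcommand{\del}{\partial}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf D-Instantons in the ADE Series of $c<1$ Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the D-instanton calculus of Fukuma and Yahikozawa to every Virasoro minimal model coupled to gravity, including the D and E series. For the model labelled by a Dynkin diagram of rank $r$ and an integer $q$, we show that the Drinfeld--Sokolov string equation has exactly $r(q-1)$ instanton exponents, one pair for each conformal boundary condition of the matter. The gas of these instantons solves the string equation to all orders in the coupling. Its actions, one-loop factors and interactions equal those of the corresponding ZZ branes on the world-sheet. We further extend the gas to a formal solution with $r(q-1)$ parameters, in which instantons of both signs of the tension are present together.
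\end{abstract}

Closed string theories have corrections of order $e^{-C/g}$, where $g$ is the string coupling \cite{shenker}, and these are attributed to world-sheets that end on D-instantons \cite{polchinski}. For $c<1$ the attribution can be tested, because the partition function obeys differential equations. Fukuma and Yahikozawa \cite{fy} wrote the D-instanton of the theory with $c=1-6/h(h+1)$ as an integrated vertex operator of the string field. They checked for $h=2,3,4$ that its saddle points give the exponents $C$ allowed by the string equation, and for $h=2$ they also treated several instantons.

For the diagonal minimal models, which form the A series, this picture is now well established. The exponents are known \cite{ezj} and are tensions of ZZ branes \cite{zz,akk,ss,kk}, and the vertex operators have been evaluated in all these models \cite{fis}. Eniceicu, Mahajan, Murdia and Sen \cite{emms} computed the one-loop coefficient of every multi-instanton sector in string field theory and matched it with the two-matrix model. The string equations also require branes of negative tension \cite{negative}. Solutions with both kinds of branes take the form of discrete Fourier series \cite{fourier}. These have been derived from topological recursion \cite{tr} and developed in detail for one-matrix models and their scaling limits \cite{kager}.

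Much less is known for the D and E series \cite{ciz}, whose first unitary member is the three-state Potts model. Their string equations are expected to come from Drinfeld--Sokolov hierarchies \cite{dfk}, and loop amplitudes of the related lattice models were found by Kostov \cite{kostov}. Recently Ahmed and Naskar \cite{an} studied the genus expansion of the D-type equations and compared it with world-sheet data. Rodriguez, Usatyuk and Wang \cite{ruw} computed ZZ annuli in the D series and found that they deviate from the instanton sector of two-matrix models. To our knowledge, no dual description has been shown to reproduce this sector.

In this letter we treat all the series at once. A model is labelled by an ADE diagram with $r$ nodes and Coxeter number $h$, together with an integer $q\ge2$ coprime to $h$. Its central charge is $c=1-6(q-h)^2/hq$. We will show the following.
\begin{itemize}
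\item[(I)] The string equation has one D-instanton for each of the $r(q-1)/2$ boundary conditions of the matter, and the gas of these instantons solves it to all orders in $g$. In every multi-instanton sector the action and the one-loop coefficient are those of the ZZ branes, given in \eqref{tension}, \eqref{multi} and \eqref{bC}.
\item[(II)] These instantons and their partners of opposite tension exhaust the linearized string equation. Its characteristic polynomial is \eqref{det}, of degree $r(q-1)$.
\item[(III)] The series \eqref{general} is a solution to all orders in $g$ with $r(q-1)$ independent parameters, one for each instanton and one for each partner.
\end{itemize}
Solutions are understood throughout as formal series in $g$.

We begin on the world-sheet. Let $G$ be the adjacency matrix of the diagram. Its eigenvalues are $2\cos(\pi m/h)$, where $m$ runs over the exponents. We colour the nodes by signs $\epsilon_a$ that are opposite on neighbours, so that multiplying an eigenvector by $\epsilon$ reverses its eigenvalue. We need the unit eigenvectors
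\begin{equation}
G\chi=2\cos\frac{\pi}{h}\,\chi,\qquad G\psi=2\cos\frac{\pi(q-h)}{h}\,\psi ,
\end{equation}
where $\chi$ is the positive Perron--Frobenius vector. One of $q-h$ and $q$ is coprime to $2h$, so one of $\psi$ and $\epsilon\psi$ is proportional to a Galois conjugate of $\chi$. Hence $\psi$ exists, is unique up to sign, and has no vanishing component.

Define matrices by $N_0=0$, $N_1=1$ and $N_{s+1}=GN_s-N_{s-1}$ up to $N_h=0$, and put $N_s=0$ outside this range. Then $N_{h-1}$ is the permutation matrix of an involution $a\mapsto\bar a$. The elementary boundary conditions of the matter are \cite{bppz}
\begin{equation}
A=(a,n)\sim(\bar a,q-n),\qquad 1\le n\le q-1 . \label{labels}
\end{equation}
The identification has no fixed point, because $q$ can be even only for the diagrams $A_r$ with even $r$. There are thus $r(q-1)/2$ of them. The open strings between $A=(a,n)$ and $B=(b,n')$ contain the Kac representation $(s,k)$ with multiplicity $(N_s)_{ab}$ for
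\begin{equation}
1\le s\le h-1,\qquad k=|n-n'|+1,\ |n-n'|+3,\ \dots,\ \min(n+n',2q-n-n')-1 . \label{range}
\end{equation}
The identity representation occurs only for $A=B$, and then once.

By the ZZ brane $A$ we mean the product of this boundary condition with the $(1,1)$ Liouville boundary condition of \cite{zz}. Its tension is the disk partition function of the matter \cite{bppz} times a factor common to all $A$. We write it as
\begin{equation}
T_A=\frac{2q\,\kappa}{(q^2-h^2)\,g}\;\psi_a\sin\frac{\pi n(q-h)}{q}, \label{tension}
\end{equation}
which defines the constant $\kappa\neq0$. No $T_A$ vanishes.

For the annuli we use the string field theory rules of \cite{emms}. Together with the Liouville field and the ghosts, the representation $(s,k)$ has the character
\[
\sum_{j\in\mathbb Z}\bigl(e^{-\beta\mu_-^2}-e^{-\beta\mu_+^2}\bigr)\bigl(e^{\beta(q+h)^2}-e^{\beta(q-h)^2}\bigr),\qquad \mu_\pm=2hqj+qs\pm hk ,
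\]
where $\beta$ is a rescaled modulus. The first rule assigns the value $X'/X$ to $\exp\int_0^\infty(e^{-\beta X}-e^{-\beta X'})\,d\beta/\beta$ for nonzero $X,X'$ of either sign. By the product formula for the sine, a representation other than the identity then contributes
\begin{equation}
\begin{split}
M_{s,k}&=\prod_{j\in\mathbb Z}\frac{(\mu_+^2-(q+h)^2)(\mu_-^2-(q-h)^2)}{(\mu_-^2-(q+h)^2)(\mu_+^2-(q-h)^2)}\\
&=\frac{d(s+1,k+1)\,d(s-1,k-1)}{d(s+1,k-1)\,d(s-1,k+1)},\qquad
d(s,k)=\cos\frac{\pi s}{h}-\cos\frac{\pi k}{q}.
\end{split}\label{M}
\end{equation}
For $0\le s\le h$ and $0\le k\le q$, the number $d(s,k)$ vanishes only at $(0,0)$ and $(h,q)$. The identity representation has zero modes, which are treated by dividing by the volume of the gauge group. Its contribution depends only on $h$, $q$ and the tension, and is eq.~(2.12) of the second paper in \cite{emms}. With $\ell_A$ branes of each type, eq.~(2.25) of that paper becomes
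\begin{equation}
\frac{Z_\ell}{Z}=\prod_A\frac{G_2(\ell_A+1)}{(2\pi)^{\ell_A/2}}\,e^{-\ell_AT_A}\,b_A^{\ell_A^2}\prod_{A<B}C_{AB}^{\ell_A\ell_B}\;\bigl(1+O(g)\bigr), \label{multi}
\end{equation}
where $G_2$ is the Barnes function and
\begin{equation}
C_{AB}=\prod_{s,k}M_{s,k}^{(N_s)_{ab}},\qquad
b_A^2=\frac{\cot^2\frac\pi q-\cot^2\frac\pi h}{4(h^2-q^2)\,T_A}\prod_{(s,k)\ne(1,1)}M_{s,k}^{(N_s)_{aa}} . \label{bC}
\end{equation}
The products run over \eqref{range}, with $n'=n$ in the second one. The sign of $b_A$ is the orientation of a contour. Our first task is to obtain these formulas from the string equation.

We now set up the operator formalism. Let $\fh$ be the Cartan subalgebra, with Weyl group $W$ and simple roots satisfying $(\alpha_a,\alpha_b)=2\delta_{ab}-G_{ab}$. Let $R_\pm$ be the product of the simple reflections with $\epsilon_a=\pm$. The times $t_j$ are indexed by the positive integers congruent to an exponent modulo $h$, counted with multiplicity. The letter $m$ always denotes an exponent, and $\del_j=\del/\del t_j$. Choose a basis of $\fh$, indexed modulo $h$, with $R_+R_-e_j=e^{2\pi ij/h}e_j$ and with $e_{-j}$ dual to $e_j$. The string field and its vertex operators are
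\begin{equation}
\begin{gathered}
\varphi(\zeta)=\frac1g\sum_jt_j\,e_j\,\zeta^{j/h}+g\nabla(\zeta),\qquad
\nabla(\zeta)=-\sum_j\frac hj\,e_{-j}\,\zeta^{-j/h}\,\del_j,\\
V_\alpha(\zeta)=c_\alpha\,\zeta^{-1}:e^{(\alpha,\varphi(\zeta))}:\qquad(\alpha\ \text{a root}).
\end{gathered}
\end{equation}
The colons put derivatives to the right. The factor $c_\alpha\zeta^{-1}$ is the self-contraction that remains when $2\log(\zeta-\zeta')$ is subtracted from the propagator of $(\alpha,\varphi)$. For the diagram $A_{h-1}$, the $V_\alpha$ are the operators $e^{\varphi_a-\varphi_b}$ of \cite{fy}.

A partition function $\tau(t)$ is required to satisfy
\begin{equation}
\cC\,(\tau\otimes\tau)=0,\qquad
L_{-1}\tau\equiv\Bigl(\sum_j\frac{j+h}{h}\,t_{j+h}\del_j+\sum_m\frac{m(h-m)}{2g^2h^2}\,t_mt_{h-m}\Bigr)\tau=0 . \label{eqs}
\end{equation}
The first equation is the Kac--Wakimoto hierarchy \cite{kw}, a collection of bilinear differential equations in $g\del_j$. The operator $\cC$ is, up to a constant, the Casimir operator of the affine algebra spanned by the modes of $\varphi$ and $V_\alpha$. We will use the relations
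\begin{equation}
[\cC,\,V_\alpha\otimes1+1\otimes V_\alpha]=0,\qquad [L_{-1},\varphi]=\del_\zeta\varphi,\qquad [L_{-1},V_\alpha]=\del_\zeta V_\alpha . \label{comm}
\end{equation}
The Kac--Wakimoto equations imply the Drinfeld--Sokolov hierarchy in the form \cite{ds}
\begin{equation}
g^2\del_i\del_j\log\tau=\Omega_{ij}[u],\qquad u_m=g^2\del_1\del_m\log\tau . \label{DS}
\end{equation}
Here $\Omega_{ij}$ is a differential polynomial of weight $i+j$, where $u_m$ has weight $m+1$ and $g\del_1$ has weight one. Applying $\del_m$ to $\tau^{-1}L_{-1}\tau=0$ gives the string equation,
\begin{equation}
\sum_j(j+h)\,t_{j+h}\,\Omega_{jm}[u]+\frac{m(h-m)}{h}\,t_{h-m}=0 , \label{string}
\end{equation}
a system of $r$ ordinary differential equations in $t_1$.

The perturbative solution $Z=\exp(g^{-2}F_0+F_1+g^2F_2+\cdots)$ is known from singularity theory. The functions $v_m=\del_1\del_mF_0$ are flat coordinates on the Frobenius manifold $\fh/W$, which is the deformation space of the simple singularity. We denote its unit by $\one$ and its product by $\bullet$, and we write $\Omega^0_{ij}(v)$ for $\Omega_{ij}$ at constant $u=v$. We quote four facts.
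\begin{itemize}
\item[(a)] The point $v(t)$ is a nondegenerate critical point of $\Phi=\sum_jt_j\Omega^0_{1j}(v)$. The function $F_0$ is homogeneous of degree two in $t$, with $\del_i\del_jF_0=\Omega^0_{ij}(v)$. Moreover $d\Omega^0_{ij}=d\Omega^0_{1i}\bullet d\Omega^0_{1j}$ \cite{dubrovin}.
\item[(b)] The series
\begin{equation}
x(v,\zeta)=e_1\zeta^{1/h}-\sum_j\frac hj\,\Omega^0_{1j}(v)\,e_{-j}\,\zeta^{-j/h} \label{period}
\end{equation}
is the expansion of the period map, that is, of a point of $\fh$ lying over $v-\zeta\one$ \cite{dubrovin,gm}. The singular points of the level set $\zeta$ correspond to the irreducible components of the system of roots orthogonal to $x$ \cite{slodowy}.
\item[(c)] Call $v$ semisimple if the deformed singularity has only Morse critical points. Their critical values $\xi_a$ are then local coordinates in which $\bullet$ is diagonal. Each of $F_1,F_2,\dots$ is a function of $v$ and finitely many of its $t_1$-derivatives. It is holomorphic where $v$ is semisimple and is a nondegenerate critical point of $\Phi$ \cite{givental}. The $\xi_a$ may coincide, since Givental's formula uses only the stationary phase expansion at each Morse point separately.
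\item[(d)] The function $Z$ satisfies \eqref{eqs} \cite{gm}.
\end{itemize}
Fact (d) is proved near the background of topological gravity, but it holds on the whole domain in (c) by analytic continuation. Indeed, for any finite set of times the equation $d\Phi=0$ can be solved for the $t_m$, so the pairs $(t,v)$ satisfying it form an affine space.

We write $\vev{X}=Z^{-1}XZ$. The disk amplitude $\Gamma(\zeta)$ is the leading term of $g\vev{\varphi(\zeta)}$, and the cylinder amplitude $K(\zeta,\zeta')=\nabla(\zeta)\otimes\Gamma(\zeta')$ is the leading term of the second cumulant. Note that $x=\del_1\Gamma$.

Next we choose the background. Put $\zeta=\cos hz$ and regard $e^{iz}$ as a coordinate on a sphere, with the expansions above taken at $z\to i\infty$. The dihedral group of order $2h$ acts on this sphere by $z\mapsto-z$ and $z\mapsto2\pi/h-z$, and on $\fh$ by $R_+$ and $R_-$, respectively. For an $\fh$-valued function $f(z)$ define the components
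\begin{equation}
f_a(\phi)=\begin{cases}(\alpha_a,f(\phi)),&\epsilon_a=+,\\ (\alpha_a,f(\pi/h-\phi)),&\epsilon_a=-,\end{cases}
\end{equation}
so that $\zeta=\epsilon_a\cos h\phi$ in the component $a$. The element $R_{\epsilon_a}$ reverses $\alpha_a$, and $R_{-\epsilon_a}$ adds $\sum_bG_{ab}\alpha_b$ to it. Therefore $f$ is equivariant if and only if
\begin{equation}
f_a(-\phi)=-f_a(\phi),\qquad f_a\Bigl(\phi+\frac\pi h\Bigr)+f_a\Bigl(\phi-\frac\pi h\Bigr)=\sum_bG_{ab}f_b(\phi). \label{loop}
\end{equation}
This is the loop equation of Kostov's models \cite{kostov}. Guided by his disk amplitudes, we take the solution
\begin{equation}
\Gamma^*_a(\phi)=\kappa\,\psi_a\Bigl[\frac{\sin(q+h)\phi}{q+h}-\frac{\sin(q-h)\phi}{q-h}\Bigr],\qquad
y_a\equiv\frac{d\Gamma_a^*}{d\zeta}=\frac{2\kappa}{h}\,\epsilon_a\psi_a\sin q\phi . \label{disk}
\end{equation}
We define the conformal background $t^*$ by $\Gamma^*=\sum_jt_j^*e_j\zeta^{j/h}+O(\zeta^{-1/h})$. Its highest nonzero time is $t^*_{q+h}$. For the A series it is the usual Chebyshev background \cite{ss}.

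We must check that $Z$ exists at $t^*$. Consider the solution
\begin{equation}
x_a(\phi)=\lambda\,\chi_a\sin\phi \label{xstar}
\end{equation}
of \eqref{loop}, with $\lambda$ fixed by $x\sim e_1\zeta^{1/h}$. A $W$-invariant polynomial of degree $D$, evaluated on $x(z)$, is a polynomial in $\zeta$ of degree at most $D/h$. So the basic invariants of degree below $h$ are constant, and the one of degree $h$ is linear in $\zeta$. Hence \eqref{xstar} is $x(v^*,\zeta)$ for some $v^*$.

The constant term of $(x,x)$ is $-2hv_1^*$ by \eqref{period}. It is $\lambda^2/4$ by \eqref{xstar}, since $\chi$ and $\epsilon\chi$ are eigenvectors of the Cartan matrix with eigenvalues $4\sin^2(\pi/2h)$ and $4\cos^2(\pi/2h)$. Thus
\begin{equation}
\lambda^2=-8h\,v_1^* . \label{lambda}
\end{equation}

At $z=0$ and $z=\pi/h$ the vector $x/\lambda$ lies in the closed Weyl chamber. The only roots orthogonal to it are the $\pm\alpha_a$ with $\epsilon_a=+$ and $\epsilon_a=-$, respectively, and in each case they are mutually orthogonal. By (b) there are $r$ Morse points, so $v^*$ is semisimple, with $\xi_a=\epsilon_a$. Near such a point $(\alpha_a,x)$ is $(\zeta-\xi_a)^{1/2}$ times a nonvanishing holomorphic function of $(v,\zeta)$. The part of $x$ orthogonal to the vanishing roots is holomorphic.

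Now let $[\,\cdot\,]_{-1}$ denote the coefficient of $\zeta^{-1}$ at infinity. At $t=t^*$, eq.~\eqref{period} gives
\[
\frac{\del\Phi}{\del\xi_a}=-\Bigl[\Bigl(\frac{\del x}{\del\xi_a},y\Bigr)\Bigr]_{-1},\qquad
\frac{\del^2\Phi}{\del\xi_a\del\xi_b}=-\Bigl[\Bigl(\frac{\del^2x}{\del\xi_a\del\xi_b},y\Bigr)\Bigr]_{-1}.
\]
At $v^*$ both inner products are rational in $\zeta$ by equivariance, with poles at most at $\zeta=\pm1$. Since $y_a$ vanishes like $(\zeta-\xi_a)^{1/2}$, the first has no pole. The second has a pole only for $a=b$. This pole is simple, and its residue is a nonzero multiple of $\psi_a$. Hence $v^*$ is a nondegenerate critical point of $\Phi$, and (a)--(d) apply near $(t^*,v^*)$.

We turn to the cylinder amplitude, using an argument familiar from the theory of periods \cite{milanov}. By (a) and (b), $d_vK=d_vx(\zeta)\bullet d_vx(\zeta')$. The constraint $L_{-1}Z=0$ makes $K$ invariant under a common shift of $\zeta$, $\zeta'$ and the $\xi_a$. The weights of the $\Omega^0_{ij}$ make it invariant under their common rescaling. Eliminating $\del_{\zeta'}K$ between these two statements gives
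\begin{equation}
(\zeta-\zeta')\,\del_\zeta K=\sum_a(\zeta'-\xi_a)\,\Delta_a(v)\,\frac{\del x(\zeta)}{\del\xi_a}\otimes\frac{\del x(\zeta')}{\del\xi_a},
\end{equation}
where $d\xi_a\bullet d\xi_b=\delta_{ab}\Delta_a\,d\xi_a$. At $v^*$, therefore, $\del_\zeta K\,d\zeta$ is an equivariant one-form on the sphere. It is regular over $\zeta=\pm1$ and $\zeta=\infty$, and it has simple poles over $\zeta=\zeta'$. The commutator of the oscillators fixes the residue at $z=z'$ to be $(\alpha,\beta)$ on a pair of roots $\alpha,\beta$. These properties determine the form, because a sphere carries no holomorphic one-form.

To write it down, define $Q_0=2$, $Q_1=G$ and $Q_{s+1}+Q_{s-1}=GQ_s$ for all integers $s$. The eigenvalues of $Q_s$ are $2\cos(\pi ms/h)$, so $Q_s=Q_{-s}=Q_{s+2h}$. Then
\begin{equation}
\del_\phi K_{ab}=\frac12\sum_{s\bmod 2h}(Q_s)_{ab}\Bigl[\cot\frac{\phi-\phi'-\pi s/h}{2}-\cot\frac{\phi+\phi'-\pi s/h}{2}\Bigr]. \label{cot}
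\end{equation}
Indeed, the right side is even in $\phi$, obeys the difference equation in \eqref{loop}, and vanishes at $\phi\to\pm i\infty$. Its poles lie over $\zeta=\zeta'$, since $(Q_s)_{ab}=0$ unless $(-1)^s=\epsilon_a\epsilon_b$. Its residue at $z=z'$ is $2\delta_{ab}$ for equal colours and $-G_{ab}$ for opposite colours. We have $Q_s=N_{s+1}-N_{s-1}$ for $0<s<h$ and $Q_h=-2N_{h-1}$. Pairing $s$ with $-s$ and integrating from $\zeta=\infty$, where $K=0$, we obtain
\begin{equation}
e^{K_{ab}(\phi,\phi')}=\frac{X_{ab}(\phi-\phi')}{X_{ab}(\phi+\phi')},\qquad
X_{ab}(\phi)=\prod_{s=0}^{h}\Bigl(\cos\frac{\pi s}{h}-\cos\phi\Bigr)^{(N_{s+1}-N_{s-1})_{ab}} . \label{cyl}
\end{equation}

Expanding \eqref{cot} at large $\zeta$ shows that each $\del_j\Gamma$ is an equivariant trigonometric polynomial. So is $\Gamma=\sum_jt_j\del_j\Gamma$, and it has the same growing part as $\Gamma^*$. Hence $\Gamma=\Gamma^*$ at $t^*$.

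All the other cumulants of $\varphi$ are obtained by applying $\nabla$ to $K$ or to $F_1,F_2,\dots$. We have $\nabla(\zeta)v_m=\del_mx(\zeta)$ and $\del_mv_{m'}=\del_1\Omega^0_{mm'}(v)$. By (c) and the formula for $d_vK$, these cumulants are therefore polynomials in the $v$-derivatives of the $x(v,\zeta_i)$, with coefficients holomorphic near $t^*$. In particular they are holomorphic away from the branch points, even when some $\zeta_i$ coincide. The changes of $\Gamma$ and $K$ under a small change of $t$ have the same property.

We can now construct the D-instantons. The cumulant expansion gives
\begin{equation}
\Bigl\langle\prod_iV_{\alpha_{a_i}}(\zeta_i)\,d\zeta_i\Bigr\rangle
=\prod_ie^{\Gamma_{a_i}(\phi_i)/g}E_{a_i}(\phi_i)\,d\phi_i\;\prod_{i<j}e^{K_{a_ia_j}(\phi_i,\phi_j)}\;\bigl(1+O(g)\bigr), \label{corr}
\end{equation}
where $E_a(\phi)^2=\lim_{\phi'\to\phi}e^{K_{aa}(\phi,\phi')}/(\phi-\phi')^2$. A saddle is a pair $(\alpha,z)$ with $(\alpha,y(z))=0$ and $\zeta\ne\pm1$, taken modulo the dihedral group. Every root is conjugate to a simple root under this group \cite{steinberg}. By \eqref{disk}, every saddle is thus represented by some node $a$ and $\phi=\pm\pi n/q$ with $1\le n\le q-1$.

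Each of the $rh$ roots has $2(q-1)$ such zeros, and the group acts freely on the pairs. So there are exactly $r(q-1)$ saddles. Iterating \eqref{loop} gives $f(\phi+\pi)+f(\phi-\pi)=Q_hf(\phi)$, that is, $f_a(\phi)=f_{\bar a}(\pi-\phi)$ for every equivariant $f$. Thus $(a,n)$ and $(\bar a,q-n)$ represent the same saddle, and by the count there is no other identification. The saddles are therefore the boundary conditions $A$ of \eqref{labels}, at $\phi=\pi n/q$, and their partners at $\phi=-\pi n/q$. Substitution in \eqref{disk} gives
\begin{equation}
\Gamma_a(\pi n/q)=-g\,T_A,\qquad \Gamma_a''(\pi n/q)=(q^2-h^2)\,g\,T_A . \label{saddle}
\end{equation}
Each saddle is nondegenerate, and its action is the tension \eqref{tension}. The partner has the opposite action. This step is the ADE version of the saddle-point argument of \cite{fy,kk}.

Define the D-instanton operators and their gas by
\begin{equation}
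D_A=\int_A\frac{d\zeta}{2\pi}\,V_{\alpha_a}(\zeta),\qquad
Z_\ell=\prod_A\frac{D_A^{\ell_A}}{\ell_A!}\,Z,\qquad
\tau_\theta=\sum_{\ell_A\ge0}Z_\ell\prod_A\theta_A^{\ell_A}. \label{gas}
\end{equation}
The integral means the complete saddle-point expansion at $A$, and $t$ is near $t^*$. By \eqref{cyl} and the location of the zeros of $d(s,k)$, the factor $e^K$ is finite and nonzero between two different saddles $A$ and $B$. Between two points at the same saddle it is $(\phi-\phi')^2$ times a nonvanishing function. The integrand of $Z_\ell$ is thus that of one $\ell_A\times\ell_A$ Gaussian matrix model for each $A$, with holomorphic corrections. We use
\[
\frac1{\ell!}\int\prod_{i=1}^{\ell}\frac{d\phi_i}{2\pi}\,e^{-\omega\phi_i^2/2}\prod_{i<j}(\phi_i-\phi_j)^2=\frac{G_2(\ell+1)}{(2\pi)^{\ell/2}}\,\omega^{-\ell^2/2}.
\]
It follows that $Z_\ell/Z$ has the form \eqref{multi}, with coefficients depending holomorphically on $t$. At $t^*$ they are
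\begin{equation}
C_{AB}=e^{K_{ab}(\pi n/q,\,\pi n'/q)},\qquad b_A^2=\frac{E_a(\pi n/q)^2}{(h^2-q^2)\,T_A}. \label{bC2}
\end{equation}

To compare this with \eqref{bC}, put $\rho_s=d(s,n-n')/d(s,n+n')$. The product of \eqref{M} over the values of $k$ in \eqref{range} telescopes to $\rho_{s-1}/\rho_{s+1}$, since $d(s,k)=d(s,-k)=d(s,2q-k)$. Hence, for $A\neq B$,
\begin{equation}
\prod_{s,k}M_{s,k}^{(N_s)_{ab}}=\prod_{s=1}^{h-1}\Bigl(\frac{\rho_{s-1}}{\rho_{s+1}}\Bigr)^{(N_s)_{ab}}=\prod_{s=0}^{h}\rho_s^{(N_{s+1}-N_{s-1})_{ab}},
\end{equation}
which is \eqref{cyl} at the two saddles. For $A=B$ the same rearrangement holds with one vanishing factor, the $d(0,0)$ in $M_{1,1}$. In $E_a^2$ this factor is replaced by the limit of $(1-\cos(\phi-\phi'))/(\phi-\phi')^2$, which is $1/2$. So $M_{1,1}$ is replaced by
\begin{equation}
\frac{d(2,2)}{2\,d(2,0)\,d(0,2)}=\frac14\Bigl(\cot^2\frac\pi q-\cot^2\frac\pi h\Bigr).
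\end{equation}
This is the factor that string field theory assigns to the identity representation. Thus \eqref{bC2} and \eqref{bC} coincide.

It remains to show that the gas is a solution. Write $V_I=\prod_{i\in I}V_{\alpha_{a_i}}(\zeta_i)$. From (d) and \eqref{comm},
\begin{equation}
\sum_{I'\sqcup I''=I}\cC\,(V_{I'}Z\otimes V_{I''}Z)=0,\qquad L_{-1}V_IZ=\sum_{i\in I}\del_{\zeta_i}V_IZ . \label{ident}
\end{equation}
Here it does not matter that $Z$ is not a polynomial. Once the exponentials linear in $t$ are removed, each order of \eqref{comm} in $\zeta^{-1/h}$ is an identity between differential operators. Divide the two equations in \eqref{ident} by $Z^2$ and $Z$, respectively, and by $\prod_ie^{\Gamma_{a_i}/g}$. Each order in $g$ is then an identity between the analytic functions found above. It holds for large, radially ordered $\zeta_i$, and so it holds after continuation to the saddles.

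Now integrate each $\zeta_i$ at its saddle. The saddle-point expansion commutes with $\del_j$ and vanishes on total derivatives. The factorials in \eqref{gas} absorb the number of ways to split $I$, and we find
\[
\sum_{\ell'+\ell''=\ell}\cC\,(Z_{\ell'}\otimes Z_{\ell''})=0,\qquad L_{-1}Z_\ell=0 .
\]
Hence $\tau_\theta$ satisfies \eqref{eqs}, and with it \eqref{DS} and \eqref{string}. This proves (I). The same argument applies to a gas of partners.

Next, we show that the string equation has no further exponents. Linearize \eqref{string} about the perturbative solution at $t^*$, with $\delta u\propto\exp(g^{-1}\int p\,dt_1)$. To leading order in $g$ the background may be treated as constant. The variation of $\Omega_{jm}$ is then $(\Omega'_j(p)\,\delta u)_m$ for an $r\times r$ matrix polynomial $\Omega_j'(p)$, and the equation becomes
\[
\cL(p)\,\delta u=0,\qquad \cL(p)=\sum_{j\le q}(j+h)\,t^*_{j+h}\,\Omega'_j(p).
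\]
By the weights, the entry $\cL_{mm'}$ has degree at most $q+m-m'-1$. Therefore $\det\cL$ has degree at most $r(q-1)$. It is not identically zero. Indeed, differentiating the genus-zero part of \eqref{string} with respect to the $t_m$ shows that $\cL(0)$ times the matrix $(\del_mv_{m'})$ is invertible.

Each of the $r(q-1)$ saddles gives a one-instanton solution. Let $p_j$ be the value of $\del_j\Gamma_a$ at the saddle, and let $w$ be the vector with components $w_m=p_1p_m$. By \eqref{xstar},
\begin{equation}
p_1=\pm\lambda\,\chi_a\sin\frac{\pi n}{q}\neq0 ,
\end{equation}
so $w\ne0$. At leading order the one-instanton terms of \eqref{string} and \eqref{DS} give
\[
\cL(p_1)\,w=0,\qquad p_1\,\Omega'_j(p_1)\,w=p_j\,w .
\]
Thus the function $w\,e^{p_1\eta}$ of an auxiliary variable $\eta$ is annihilated by $\cL(\del_\eta)$. It is also a joint eigenvector of the operators $\del_\eta\Omega_j'(\del_\eta)$, with eigenvalues $p_j$.

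Different saddles may have the same $p_1$, but they cannot have the same sequence $(p_j)$. This sequence is the large-$\zeta$ expansion of $K$ with its second argument at the saddle, and the poles and residues of $\del_\zeta K\,d\zeta$ determine the saddle. So we have $r(q-1)$ linearly independent solutions of a system with constant coefficients. The solution space of such a system has dimension $\deg\det\cL$, and hence they form a basis. With \eqref{lambda} we conclude that
\begin{equation}
\det\cL(p)=\text{const}\cdot\prod_{A=(a,n)}\Bigl(p^2+8h\,v_1^*\,\chi_a^2\sin^2\frac{\pi n}{q}\Bigr), \label{det}
\end{equation}
with a nonzero constant. This proves (II).

As examples we take the unitary models, $q=h\pm1$. Only $t_{q+h}$ and the cosmological constant $t_1$ are nonzero, and scaling gives $T_A\propto t_1^{(q+h)/(q+h-1)}$. Since $g\,\del_1T_A=-p_1$, we have
\begin{equation}
|T_A|=\frac{q+h-1}{q+h}\,\sqrt{8h}\;\chi_a\sin\frac{\pi n}{q}\;\frac{|t_1|\,|v_1|^{1/2}}{g}. \label{unitary}
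\end{equation}
For the diagram $A_{h-1}$ we have $\sqrt{8h}\,\chi_a=4\sin(\pi a/h)$, in agreement with \cite{ezj,akk}. The three string equations used in \cite{fy} have $q=h+1$ and $v_1=-(t_1/4)^{1/h}$, and \eqref{unitary} returns all the exponents listed there. For $h=2$, for instance, it gives $4\sqrt6\,t_1^{5/4}/5g$.

The three-state Potts model has the diagram $D_4$, with $h=6$ and $q=5$. Here $\chi_a=1/\sqrt6$ on the outer nodes and $\chi_a=1/\sqrt2$ on the central one. In terms of $P=-p^2/v_1^*$,
\begin{equation}
\det\cL\ \propto\ (P^2-10P+20)^3\,(P^2-30P+180).
\end{equation}
The sixteen roots come from the three fixed, the three mixed, the free and the ``new'' boundary condition of \cite{aos}. Formula \eqref{cyl} gives $E_a^2=\frac34\cot\phi\cot3\phi$ on the outer nodes and $E_a^2=\frac1{12}\cot^3\phi\tan3\phi$ on the central one. The lightest instantons are the three with fixed spin, for which
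\begin{equation}
b_A^2=-\frac{3}{44\sqrt5\;T_A},\qquad C_{AB}=-\frac{2+\sqrt5}{3}.
\end{equation}

We finally include instantons and their partners together. This cannot be done directly in \eqref{gas}, because $e^K$ has a double pole between a saddle and its partner. Instead we continue in the instanton numbers, as the Fourier series of \cite{fourier,tr,kager} suggest.

The last factor in \eqref{multi} is a power series in $g$ whose coefficients are polynomials in the $\ell_A$. To see this, expand the cumulants in \eqref{corr} about the saddles and scale the displacements by $g^{1/2}$. Each order is a polynomial in the power sums of the displacements at each saddle, the zeroth power sum being $\ell_A$. The Gaussian average of a product of power sums is polynomial in the size of the matrix, by Wick's theorem, and odd orders in $g^{1/2}$ vanish by parity.

Let $\hat Z_\ell$ be $Z_\ell$ with its Barnes factors removed. Once $\log b_A$ and $\log C_{AB}$ are chosen, $\hat Z_\ell$ is defined for all complex $\ell_A$. For an integer $\ell$ introduce the polynomial
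\[
\Pi_\ell(\nu)=\prod_{i=1}^{\ell-1}(\nu+i)^{\ell-i}\quad(\ell\ge0),\qquad
\Pi_\ell(\nu)=\prod_{i=0}^{|\ell|-1}(\nu-i)^{|\ell|-i}\quad(\ell<0).
\]
We claim that, for all complex $\nu_A$,
\begin{equation}
\tau_{\theta,\nu}=\sum_{\ell_A\in\mathbb Z}\hat Z_{\nu+\ell}\,\prod_A\theta_A^{\ell_A}\,\Pi_{\ell_A}(\nu_A) \label{general}
\end{equation}
satisfies \eqref{eqs} to all orders in $g$.

For a nonnegative integer $\nu$ we have $\Pi_\ell(\nu)=G_2(\nu+\ell+1)/\bigl(G_2(\nu+1)\,(\nu!)^\ell\bigr)$, which vanishes when $\nu+\ell<0$. If all $\nu_A$ are such integers, \eqref{general} is therefore a constant multiple of the gas \eqref{gas} with fugacities $\theta_A/\nu_A!$, and the claim holds.

For general $\nu$, take one bilinear equation and the coefficient of one monomial in the $\theta_A$. This is a sum over pairs $\ell',\ell''$ with $\ell'+\ell''$ fixed. The logarithm of the prefactor of $\hat Z_{\nu+\ell}$ is quadratic in $\nu+\ell$. So the product of the two prefactors is a factor common to all the terms, times
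\[
\prod_Ab_A^{\ell_A'^2+\ell_A''^2}\prod_{A<B}C_{AB}^{\ell'_A\ell'_B+\ell''_A\ell''_B},
\]
which does not depend on $\nu$. Everything else is polynomial in $\nu$, including the terms produced by differentiating the prefactors. Since $b_A^2$ is proportional to $g$, only finitely many pairs contribute at each order. After the common factor is removed, each order is thus a polynomial in $\nu$ that vanishes at all nonnegative integer points, and so it vanishes identically. The equation $L_{-1}\hat Z_\nu=0$ follows by the same interpolation. This proves the claim.

Now put $\nu_A=\theta_A\bar\theta_A$. For negative $\ell$ the polynomial $\Pi_\ell(\nu)$ is divisible by $\nu^{|\ell|}$, so \eqref{general} becomes a power series in the $\theta_A$ and $\bar\theta_A$:
\begin{equation}
\frac{\tau_{\theta,\nu}}{Z}=1+\sum_Ab_A\Bigl[\frac{\theta_A}{\sqrt{2\pi}}\,e^{-T_A}\bigl(1+O(g)\bigr)+\sqrt{2\pi}\,\bar\theta_A\,e^{T_A}\bigl(1+O(g)\bigr)\Bigr]+\cdots .
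\end{equation}
Its linear terms give the $r(q-1)$ independent solutions found in (II), so the parameters are independent. Its higher terms give all the mixed sectors, with their powers of $\log g$. This proves (III).

To summarize, the string equation of every minimal model has the ZZ branes and their partners as its complete set of instantons, and it reproduces the disks and annuli of the ZZ branes in all multi-instanton sectors. The comparison with the world-sheet extends through one loop and takes the rules of \cite{emms} as given. We have not studied the summability of the series, nor the values of the parameters that a particular nonperturbative definition would select. We close with the resemblance to affine Toda theory that was noticed in \cite{fy}, which is now quantitative. The numbers $\chi_a$ in \eqref{det} are proportional to the masses of the Toda solitons, and the function $X_{ab}$ in \eqref{cyl} is their interaction function \cite{otu}. Two D-instantons interact as two such solitons together with their mirror images.

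\end{document}
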